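\documentclass{scrartcl}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\imag}{\mathrm{i}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\eqdist}{\stackrel{\mathrm{law}}{=}}

\title{A Short Proof of Absolute Continuity for Complex Martingale Limits and Complex Smoothing Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $Z$ be the limit of the martingale associated with a smoothing equation
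$$ X \eqdist \sum_{j\ge1} T_j X_j $$
with complex weights $T_j$. Damek and Mentemeier proved that $Z$ has a density, under moment conditions that include a finite second moment for the number $N$ of nonzero weights. We give a short elementary proof, which needs no moment of $N$. We condition on the presence of a binary subtree with weights of moderate size. This event has probability close to one, and the conditional characteristic function of $Z$ is integrable.
\end{abstract}

\section{Introduction}

Limit laws of P\'olya urns, search trees and branching random walks are often accessible only as fixed points of a smoothing transform
$$ \mathcal S(\mu) ~=~ \text{Law of } \Big(\sum_{j\ge1} T_j X_j\Big). $$
Here the complex random weights $(T_j)_{j\ge1}$ are given, and the $X_j$ are drawn from $\mu$, independently of each other and of the weights. Many instances are collected in \cite{MM}. Since $\mathcal S$ convolves several rescaled copies of $\mu$, one expects nondegenerate fixed points to have densities even if the weights are discrete.

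Damek and Mentemeier \cite{DM} confirmed this for the fixed point that arises as a martingale limit $Z$. They first show that the characteristic function $\phi$ of $Z$ vanishes at infinity. A Gronwall-type lemma then gives $\nabla\phi(\xi)=O(|\xi|^{-1})$, a further iteration gives $\nabla \phi\in L^2$, and the density is recovered by Fourier inversion of tempered distributions.

In this note we replace these four steps by one observation. If two of the weights always had modulus in a fixed interval $[\delta,1/2]$, then $|\phi(\xi)|$ would be at most the \emph{square} of the maximum of $|\phi|$ over $\delta|\xi|\le|\eta|\le|\xi|/2$, which quickly makes $\phi$ integrable. The general case can be brought into this form by discarding an event of arbitrarily small probability. We group several generations of the underlying branching process into one step and condition on the existence of an infinite binary subtree with such weights. The squaring inequality then holds for the conditional characteristic function.

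Working with the derivative of $\phi$ has a long tradition, see \cite{Athreya,BG} and, for random environments, \cite{DGK}. Decay rates for $\phi$ itself are obtained in \cite{Liu,Leckey,ML} under negative moment conditions on the weights. Our ingredients, taken separately, are known. Selecting the weights of a late generation that lie in a fixed annulus is a device from the proof of \cite[Lemma 3.2]{DM}. The recursion for the probability of a regular subtree comes from \cite{CCD,PD}. Iterating a squaring inequality is familiar from Galton--Watson processes with at least two children per individual \cite{Harris,Dubuc}, and related bootstraps appear in \cite{FJ,Leckey}. What we add is the conditioning that links them. No result of these papers is used in the proofs.

Section \ref{sect:Results} contains the setting, the results and some examples. Section \ref{sect:Proofs} contains the proofs.

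\section{Statement of Results}\label{sect:Results}

\subsection{Solutions to complex smoothing equations}

Throughout, the number $N:=\#\{j : T_j\neq0\}$ of nonzero weights is a.s.\ finite. We call a random variable $X$ a \emph{solution} if its law is fixed by $\mathcal S$, that is, if
\begin{equation}\label{eq:SFPE}
X ~\eqdist~ \sum_{j\ge1} T_jX_j .
\end{equation}
With $m(s):=\E\big[\sum_{j\ge1}|T_j|^s\big]$ for $s>0$, our two assumptions on the weights are
\begin{equation}\label{a1}\tag{A1}
N\ge1 \text{ a.s.} \quad\text{and}\quad \P(N\ge2)>0,
\end{equation}
\begin{equation}\label{a2}\tag{A2}
m(\alpha)\le 1 \quad\text{for some } \alpha>0.
\end{equation}
Condition \eqref{a1} is the same as $N>0$ a.s.\ and $1<\E[N]\le\infty$. If $\P(N=0)>0$, every solution has an atom at $0$.

We put $\K:=\R$ if all weights are a.s.\ real, and $\K:=\C$ otherwise. Characteristic functions on $\K$ are formed with the real inner product $\ip{\xi,z}:=\Re(\bar\xi z)$, which satisfies $\ip{\xi,tz}=\ip{\bar t\xi,z}$.

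\subsubsection{Martingales and the Weighted Branching Process}

Mark the vertices $v$ of the tree $\V=\bigcup_{n\ge0}\N^n$ with independent copies $T(v)=(T_j(v))_{j\ge1}$ of the weight sequence, the mark of the root $\emptyset$ being $(T_j)_{j \ge 1}$ itself. Write $|v|=n$ for $v\in\N^n$ and set
$$ L(\emptyset):=1,\qquad L(vj):=L(v)T_j(v),\qquad Z_n:=\sum_{|v|=n}L(v). $$
In each generation, a.s.\ only finitely many $L(v)$ are nonzero. If $m(1)<\infty$ and $\E[\sum_jT_j]=1$, then $(Z_n)$ is a martingale with mean one. All we need is that
\begin{equation}\label{z1}\tag{Z1}
Z:=\lim_{n\to\infty}Z_n \ \text{ exists a.s.\ in } \K.
\end{equation}

For a random variable or event $Y$ defined in terms of the marked tree, $[Y]_v$ denotes the same object defined in terms of the subtree rooted at $v$. The \emph{branching property} says that the marked subtrees rooted in generation $n$ are independent copies of the whole marked tree, and are independent of $(L(v))_{|v|=n}$. Letting $k\to\infty$ in the finite sum $Z_{n+k}=\sum_{|v|=n}L(v)[Z_k]_v$, we get
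\begin{equation}\label{eq:rec}
Z~=~\sum_{|v|=n}L(v)\,[Z]_v \quad\text{a.s., for every } n\ge1.
\end{equation}
In particular, $Z$ is a solution. If $Z$ is a.s.\ equal to a nonzero constant, then \eqref{eq:rec} forces $\sum_jT_j=1$ a.s., and this in turn gives $Z_n=Z=1$. So the only possible constant limits are $0$ and $1$.

\subsection{Results}

\begin{theorem}\label{thm:Z}
Assume \eqref{a1}, \eqref{a2} and \eqref{z1}. Unless $Z$ is a.s.\ constant, its law is absolutely continuous with respect to Lebesgue measure on $\K$. In particular:
\begin{enumerate}
\item[(a)] If $\supp(Z)\nsubseteq\R$, then $Z$ has a density on $\C$.
\item[(b)] If $\supp(Z)\subset\R$ and $Z$ is not a.s.\ constant, then $Z$ has a density on $\R$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 2.1]{DM}. There it is assumed in addition that $m(\alpha)=1$ with $\alpha\in(1,2)$, that the martingale converges in $L^1$, and that
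$$ \E[N^2]<\infty \ \text{ and } \ \E\Big[N\sum_{j\ge1}\log_+|T_j|\Big]<\infty \quad\text{in case (a)}, \qquad \E[N]<\infty \quad\text{in case (b)}. $$
Under those assumptions $\E[Z]=1$, so the proviso in (b) excludes only the case $\sum_jT_j=1$ a.s. It is not spelled out in \cite{DM}, but it is necessary, as the last example below shows.

The same proof covers every solution, with no appeal to the classification of solutions in \cite{MM}; compare \cite[Corollary 2.3]{DM}.

\begin{corollary}\label{cor:all}
Assume \eqref{a1} and \eqref{a2}. Every $\K$-valued solution of \eqref{eq:SFPE} that is not a.s.\ constant has a density on $\K$.
\end{corollary}

\subsection{Examples}

\subsubsection*{Biggins' martingale with complex parameter}

Consider a branching random walk on $\R$ whose first generation occupies the positions $S(1),\dots,S(N)$, where $N$ is finite and satisfies \eqref{a1}. Let $\lambda\in\C$ be such that $\mathfrak m(\lambda):=\E[\sum_{j\le N}e^{-\lambda S(j)}]$ converges absolutely and is nonzero. For $T_j=e^{-\lambda S(j)}/\mathfrak m(\lambda)$, $j \le N$, the sequence $(Z_n)$ is Biggins' martingale, and \eqref{a2} reads $\mathfrak m(\alpha\Re\lambda)\le|\mathfrak m(\lambda)|^\alpha$. Under this condition, any nonconstant a.s.\ limit has a density on $\K$. Criteria for convergence can be found in \cite{Biggins,KM}.

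\subsubsection*{Heavy-tailed offspring numbers}

Let $N\ge2$ be finite but otherwise arbitrary. Put $T_j=(1+\imag\sigma_j/2)/N$ for $j\le N$, where the $\sigma_j$ are i.i.d.\ symmetric signs independent of $N$. Then $(Z_n)$ is a martingale and $m(2)\le5/8$. Since $\E|Z_{n+1}-Z_n|^2=m(2)^n\,\E|Z_1-1|^2$, it converges a.s.\ and in $L^2$. The limit is not a.s.\ real, because $\E[Z\mid Z_1]=Z_1$ is not. So $Z$ has a density on $\C$, even if $\E[N]=\infty$.

\subsubsection*{A constant limit}

For the deterministic weights $(3/5,\,3/5,\,-1/5)$ we have $m(1)=7/5$ and $m(2)=19/25$. Thus $m(\alpha)=1$ for some $\alpha\in(1,2)$, and yet $Z_n=1$ for all $n$.

\section{Proofs}\label{sect:Proofs}

Let $d\in\{1,2\}$ be the real dimension of $\K$. A law on $\K$ is \emph{full} if its support contains $d+1$ affinely independent points. Equivalently, $\ip{\xi,\cdot}$ is a.s.\ constant only for $\xi=0$.

\subsection{Proof of Theorem \ref{thm:Z}}

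Assume \eqref{a1}, \eqref{a2} and \eqref{z1}.

\begin{lemma}\label{lem:full}
If $Z$ is not a.s.\ constant, then its law is full.
\end{lemma}

\begin{proof}
Only $\K=\C$ needs an argument. Let $H$ be the real vector space of all $\xi\in\C$ for which $\ip{\xi,Z}$ is a.s.\ constant, and suppose that $0\neq\xi\in H$. Given the weights at the root, $\ip{\xi,Z}=\sum_j\ip{\bar T_j\xi,[Z]_j}$ is a finite sum of independent terms. Such a sum is constant only if every term is, so $\bar T_j\xi\in H$ a.s.\ for all $j$. Some $T_j$ is nonreal with positive probability. Hence $H=\C$, and $Z$ is constant.
\end{proof}

\subsubsection*{Conditioning on a binary subtree}

\begin{lemma}\label{lem:three}
For every $\eps>0$ there are $n\ge1$ and $\delta\in(0,1/2)$ such that the random set
$$ \cL~:=~\{v \,:\, |v|=n,\ \delta\le|L(v)|\le1/2\} $$
satisfies $\P(\#\cL<3)\le\eps$.
\end{lemma}

\begin{proof}
Let $N_n$ and $R_n$ count the vertices of generation $n$ with $L(v)\neq0$ and with $|L(v)|>1/2$, respectively. By \eqref{a1}, $N_n$ never decreases, and at each step it increases with conditional probability at least $\P(N\ge2)>0$. So $N_n\to\infty$ a.s. By \eqref{a2},
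$$ \E[R_n]~\le~2^\alpha\,\E\Big[\sum_{|v|=n}|L(v)|^\alpha\Big]~=~2^\alpha m(\alpha)^n~\le~2^\alpha. $$
Markov's inequality gives, for every $K>0$,
$$ \P(N_n-R_n<3)~\le~\P(N_n<K+3)+2^\alpha/K. $$
This is less than $\eps$ if first $K$ and then $n$ is chosen large. Finally, $\#\cL\uparrow N_n-R_n$ as $\delta\downarrow0$.
\end{proof}

\begin{lemma}\label{lem:square}
For every $\eps\in(0,1/12]$ there are $\delta\in(0,1/2)$ and an event $B$ with $\P(B^c)\le2\eps$ such that $\psi(\xi):=\E\big[e^{-\imag\ip{\xi,Z}}\mid B\big]$ satisfies
\begin{equation}\label{eq:square}
|\psi(\xi)|~\le~\max\big\{|\psi(\eta)|^2 \,:\, \eta\in\K,\ \delta|\xi|\le|\eta|\le|\xi|/2\big\} \qquad\text{for all }\xi\in\K.
\end{equation}
\end{lemma}

\begin{proof}
Take $n$, $\delta$ and $\cL$ from Lemma \ref{lem:three}. Let $B_0$ be the sure event and
$$ B_{k+1}:=\big\{[B_k]_v \text{ occurs for at least two } v\in\cL\big\},\qquad B:=\bigcap_{k\ge0}B_k. $$
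By induction, the events $B_k$ decrease. As $\cL$ is finite, it follows that
\begin{equation}\label{eq:B}
B~=~\big\{[B]_v \text{ occurs for at least two } v\in\cL\big\} \quad\text{a.s.}
\end{equation}

If $B_{k+1}$ fails, then either $\#\cL<3$, or $[B_k]_v$ fails for two of the three lexicographically first elements of $\cL$. By the branching property, $q_k:=\P(B_k^c)$ therefore obeys
$$ q_0=0,\qquad q_{k+1}~\le~\eps+3q_k^2. $$
Since $\eps+3(2\eps)^2\le2\eps$, we have $q_k\le2\eps$ for all $k$. Thus $\P(B^c)\le2\eps$.

Let $\cG$ be the $\sigma$-field generated by the variables $L(v)$ and the events $[B]_v$ with $|v|=n$. The pairs $([Z]_v,\mathbf 1_{[B]_v})$, $|v|=n$, are independent copies of $(Z,\mathbf 1_B)$ and are independent of $(L(v))_{|v|=n}$. Given $\cG$, the $[Z]_v$ are therefore still independent, and $[Z]_v$ has characteristic function $\psi$ whenever $[B]_v$ occurs. By \eqref{eq:rec}, the characteristic function of $Z$ given $\cG$ is a finite product. Dropping factors of modulus at most one, we obtain
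$$ \Big|\E\big[e^{-\imag\ip{\xi,Z}}\mid\cG\big]\Big|~\le~\prod_{v\in\cL:\ [B]_v\text{ occurs}}\big|\psi\big(\overline{L(v)}\,\xi\big)\big|. $$
By \eqref{eq:B}, the event $B$ belongs to $\cG$ up to a null set, and on $B$ this product has at least two factors. So on $B$ it is bounded by the right-hand side of \eqref{eq:square}. Integrate over $B$ and divide by $\P(B)$.
\end{proof}

\subsubsection*{Decay of the conditional characteristic function}

\begin{lemma}\label{lem:decay}
Let $\psi$ be the characteristic function of a full law on $\K$. If \eqref{eq:square} holds for some $\delta\in(0,1/2)$, then $\psi$ is integrable.
\end{lemma}

\begin{proof}
Pick affinely independent points $z_0,\dots,z_d$ in the support and put $r:=1/\max_i|z_i-z_0|$. If $|\psi(\xi)|=1$, then $e^{-\imag\ip{\xi,\cdot}}$ is constant on the support, so $\ip{\xi,z_i-z_0}\in2\pi\mathbb Z$ for all $i$. For $|\xi|\le r$ these numbers must vanish, whence $\xi=0$. Thus $|\psi|<1$ on the compact set $\{\delta r\le|\xi|\le r\}$.

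Define $\gamma>0$ by $2\delta^\gamma=1$, and choose $c>0$ so small that
\begin{equation}\label{eq:decay}
|\psi(\xi)|~\le~\exp(-c|\xi|^\gamma)
\end{equation}
on that set. Suppose that \eqref{eq:decay} holds for $\delta r\le|\xi|\le2^kr$, and let $2^kr<|\xi|\le2^{k+1}r$. Every $\eta$ in \eqref{eq:square} then satisfies $\delta r\le|\eta|\le2^kr$, so
$$ |\psi(\xi)|~\le~\exp\big(-2c(\delta|\xi|)^\gamma\big)~=~\exp(-c|\xi|^\gamma). $$
By induction on $k$, \eqref{eq:decay} holds for all $|\xi|\ge\delta r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Z}]
Suppose that $Z$ is not a.s.\ constant. By Lemma \ref{lem:full}, $\supp(Z)$ contains $d+1$ affinely independent points. Surround them by open balls $D_0,\dots,D_d$ so small that any selection of one point from each ball is affinely independent.

Let $\eps\in(0,1/12]$ satisfy $2\eps<\min_i\P(Z\in D_i)$, and take $B$ from Lemma \ref{lem:square}. The law of $Z$ given $B$ charges every $D_i$, so it is full. By Lemma \ref{lem:decay} its characteristic function is integrable, so this law has a density. Hence, for every Borel set $A\subset\K$ of Lebesgue measure zero,
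$$ \P(Z\in A)~\le~\P(B^c)~\le~2\eps. $$
Letting $\eps\downarrow0$ proves the first assertion.

In case (a) we have $\K=\C$, and $Z$ is not constant because the only constant limits are $0$ and $1$. In case (b) we have $\K=\R$ by Lemma \ref{lem:full}.
\end{proof}

\subsection{Proof of Corollary \ref{cor:all}}

The proof of the first assertion of Theorem \ref{thm:Z} used the limit $Z$ only through \eqref{eq:rec} and the branching property. Both can be arranged for any $\K$-valued solution $X$ by the standard construction of a recursive tree process \cite{AB}, which we recall.

For fixed $n$, let $X(v)$, $|v|=n$, be i.i.d.\ copies of $X$, independent of the weights, and define $X(u):=\sum_jT_j(u)X(uj)$ backwards for $|u|<n$. By \eqref{eq:SFPE}, the laws of the families $\big((T(u))_{|u|<n},(X(u))_{|u|\le n}\big)$ are consistent in $n$. Kolmogorov's extension theorem yields marks $(T(v),X(v))$ on all of $\V$. The branching property holds for these enlarged marks, since it holds by construction up to any finite depth. Moreover, $X(\emptyset)=\sum_{|v|=n}L(v)X(v)$ a.s.\ for every $n$. The proof above now applies with $X(\emptyset)$ in place of $Z$ and $X(v)$ in place of $[Z]_v$. \qed

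\end{document}
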